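\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[left=2.5cm, right=2.5cm, bottom=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title[Counting concentration eigenvalues]{Counting concentration eigenvalues in the Fourier symmetric Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the eigenvalues above any fixed level of the operator of concentration to $[-R,R]$ in time and $[-T,T]$ in frequency on the Fourier symmetric Sobolev space, with error $O(R+T)$. The proof is short and rests on applying one operator to shifted Gaussians. It gives the lower bound in the main theorem of Zelent with a smaller error term. It also gives the upper bound in that theorem at every level $\epsilon\geq 1/(1+\pi^2)$. For smaller $\epsilon$ we show that the upper bound is false as stated, and we prove it with the best possible constant.
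\end{abstract}
\maketitle

\section{Introduction}
Let $w(x)=1+x^2$ and $\hat f(\xi)=\F f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}dx$. The functions $f\in L^2(\R)$ with
$$\|f\|_\HH^2=\int_\R|f(x)|^2w(x)\,dx+\int_\R|\hat f(\xi)|^2w(\xi)\,d\xi<\infty$$
form a Hilbert space $\HH$, called the Fourier symmetric Sobolev space. It is the form domain of the harmonic oscillator, and it is used in the work of Kulikov, Nazarov and Sodin \cite{KNS} on Fourier uniqueness and interpolation.

Throughout, $I=[-R,R]$ and $J=[-T,T]$. Zelent \cite{Zelent} introduced the concentration operator $T_{I,J}:\HH\to\HH$, which is determined by
\begin{align}\label{def}
\ip{T_{I,J}f}{h}_\HH=\int_I f(x)\overline{h(x)}w(x)\,dx+\int_J\hat f(\xi)\overline{\hat h(\xi)}w(\xi)\,d\xi .
\end{align}
(Taking for $h$ the reproducing kernel of $\HH$ gives the integral formula used in \cite{Zelent}.) Its eigenvalues lie in $[0,1]$, and we write $N(\lambda)$ for the number of those larger than $\lambda$, counted with multiplicity. For the analogous operator on the Paley--Wiener space, relatively few eigenvalues stay away from both $0$ and $1$, see \cite{LW}. Zelent discovered that for $T_{I,J}$ this plunge region is long. The main theorem of that paper, \cite[Thm.~1]{Zelent}, asserts that for each fixed $\epsilon>0$, as $R,T\to\infty$,
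\begin{align}
N(1-\epsilon)&\geq 4RT-O(\log R)-O(T),\label{Zlow}\\
N(\epsilon)&\leq 2\pi(R^2+T^2)+o(R^2)+o(T^2).\label{Zup}
\end{align}

Our aim is a simpler proof, but the statement first needs a correction: \emph{the bound \eqref{Zup} is false for small $\epsilon$.} Section~\ref{oneside} contains an elementary counterexample. The following theorem proves \eqref{Zlow} for every $\epsilon$, proves \eqref{Zup} for every $\epsilon$ for which it is true, and gives the optimal replacement otherwise. We may assume $\epsilon<1$, since both bounds only become weaker as $\epsilon$ grows. Put $\epsilon_0=1/(1+\pi^2)\approx0.092$.

\begin{theorem}\label{main}
Let $0<\epsilon<1$ and $c_\epsilon=2\max\big(\pi,\sqrt{1/\epsilon-1}\big)$. For $R,T\geq1$, the operator $T_{I,J}$ has
\begin{itemize}
\item at least $4RT-O(\min(R,T))$ eigenvalues above $1-\epsilon$,
\item at most $c_\epsilon(R^2+T^2)+O(R+T)$ eigenvalues above $\epsilon$,
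\end{itemize}
with implied constants depending only on $\epsilon$. If $\epsilon\geq\epsilon_0$, then $c_\epsilon=2\pi$. If $\epsilon<\epsilon_0$, then $c_\epsilon>2\pi$, and $c_\epsilon$ cannot be lowered even if an error $o(R^2)+o(T^2)$ as $R,T\to\infty$ is allowed.
\end{theorem}

Both parts follow from a single formula of Weyl type, in which $t_+=\max(t,0)$.

\begin{theorem}\label{weyl}
Let $0<\lambda<1$ and $a=\sqrt{1/\lambda-1}$. For all $R,T\geq0$,
$$N(\lambda)=4RT+\frac2a(aR-T)_+^2+\frac2a(aT-R)_+^2+O(1+R+T),$$
with an implied constant depending only on $\lambda$.
\end{theorem}

For $R=T$, the main term is $4R^2$ when $\lambda\geq\frac12$ and $4(a-1+1/a)R^2$ when $\lambda\leq\frac12$. This confirms that the plunge region has size of order $R^2$, in contrast with the case of Gabor--Toeplitz operators, where it is controlled by the perimeter of the domain \cite{DFN,MRSV}. Theorem~\ref{weyl} also decides the conjecture of \cite{Zelent} that $N(1-\epsilon)\leq4RT+o(RT)$. For a fixed ratio $T/R=\kappa\in(0,1]$, it holds if and only if $\epsilon\leq\kappa^2/(1+\kappa^2)$.

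The only earlier argument for \eqref{Zlow} and \eqref{Zup} that we know of is the one in \cite{Zelent}. For \eqref{Zlow}, it computes the reproducing kernel of a weighted Paley--Wiener space and estimates two traces. For \eqref{Zup}, it finds the reproducing kernel of $\HH$ by means of the Bargmann transform and Mehler's formula, derives its asymptotics, and estimates three more traces. We need none of these computations. We write $N(\lambda)$ as the integral of a function $\rho$ on the time-frequency plane, and Chebyshev's inequality shows that $\rho$ is close to the indicator function of a rectangle with some triangles attached. Besides Plancherel's theorem, we use only the spectral theorem, the min-max theorem and the compactness of the embedding $\HH\subset L^2(\R)$.

The ingredients of this approach are well known. Lemma~\ref{BS} is a form of the Birman--Schwinger principle (see \cite[\S XIII.3]{RS}), and Lemma~\ref{cheb} is the usual estimate for approximate eigenvectors. The use of shifted Gaussians, or coherent states, for eigenvalue asymptotics goes back to Berezin \cite{Berezin} and Lieb \cite{Lieb}; see \cite{Frank,Geisinger} for proofs of Weyl's law by this method and \cite{CL} for quantitative results. The function $\rho$ is the Husimi function of a spectral projection. Its counterpart for Gabor--Toeplitz operators is the accumulated spectrogram of Abreu, Gr\"ochenig and Romero \cite{AGR}, whose $L^1$ distance to an indicator function was bounded in terms of the perimeter by Abreu, Pereira and Romero \cite{APR}.

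Section~\ref{reduction} moves the problem to $L^2(\R)$ and introduces $\rho$. Section~\ref{twoside} proves Theorem~\ref{weyl}. Section~\ref{oneside}, which is not needed for the proofs of the theorems, gives the counterexample to \eqref{Zup} and locates the error in \cite{Zelent}. Theorem~\ref{main} is deduced in Section~\ref{final}.

\section{An equivalent eigenvalue problem in $L^2(\R)$}\label{reduction}
Fix $0<\lambda<1$ and put
$$N=N(\lambda),\qquad a=\sqrt{1/\lambda-1},\qquad L=\sqrt{(2+R^2+T^2)/\lambda}>1 .$$
Constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $\lambda$. Norms and inner products without a subscript are those of $L^2(\R)$.

Let $A$ be the self-adjoint operator in $L^2(\R)$ associated with the closed form $\|f\|_\HH^2$. This is a harmonic oscillator: every Schwartz function $f$ is in its domain, and $Af=wf+\F^{-1}(w\hat f)$. The embedding $\iota:\HH\to L^2(\R)$ is compact by Rellich's criterion, so $A$ has compact resolvent \cite[Thms.~XIII.64 and XIII.65]{RS}. The operator
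$$Bf=\one_Iwf+\F^{-1}(\one_Jw\hat f)$$
is bounded on $L^2(\R)$, with $0\leq B\leq 2+R^2+T^2=\lambda L^2$. By \eqref{def} we have $T_{I,J}=\iota^*B\iota$, so $T_{I,J}$ is compact and self-adjoint, and $N$ is finite. We will work with
$$S=\lambda A-B,$$
which is self-adjoint and bounded below, and has compact resolvent and form domain $\HH$.

\begin{lemma}\label{BS}
The operator $S$ has exactly $N$ negative eigenvalues, counted with multiplicity.
\end{lemma}
\begin{proof}
By the min-max theorem, both numbers equal the largest dimension of a subspace of $\HH$ whose nonzero elements satisfy $\ip{Bf}{f}>\lambda\|f\|_\HH^2$.
\end{proof}

Let $\phi_1,\dots,\phi_N$ be corresponding eigenfunctions of $S$, orthonormal in $L^2(\R)$, and let $P$ be the orthogonal projection of $L^2(\R)$ onto their span. For $z=(x,\xi)\in\R^2$ put
$$g(t)=2^{1/4}e^{-\pi t^2},\qquad g_z(t)=e^{2\pi i\xi t}g(t-x).$$
Then $\|g_z\|=1$ and $\widehat{g_z}(\eta)=e^{-2\pi ix(\eta-\xi)}g(\eta-\xi)$. We define
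$$\rho(z)=\|Pg_z\|^2=\sum_{n=1}^N|\ip{\phi_n}{g_z}|^2\in[0,1].$$

\begin{lemma}\label{mass}
We have
$$\int_{\R^2}\rho(z)\,dz=N,\qquad\int_{\R^2}|z|^2\rho(z)\,dz\leq L^2N.$$
\end{lemma}
\begin{proof}
For $f\in\HH$, Plancherel's theorem gives
$$\int_\R|\ip{f}{g_z}|^2d\xi=(|f|^2*g^2)(x),\qquad\int_\R|\ip{f}{g_z}|^2dx=(|\hat f|^2*g^2)(\xi).$$
Since $g^2$ is a probability density with mean $0$ and variance $\frac1{4\pi}<1$, it follows that
$$\int_{\R^2}|\ip{f}{g_z}|^2dz=\|f\|^2,\qquad\int_{\R^2}|z|^2|\ip{f}{g_z}|^2dz\leq\|f\|_\HH^2 .$$
Now take $f=\phi_n$, note that $\lambda\|\phi_n\|_\HH^2<\ip{B\phi_n}{\phi_n}\leq\lambda L^2$, and sum over $n$.
\end{proof}

\section{Eigenvalue count for two-sided concentration}\label{twoside}
With $u_I=\lambda-\one_I$ and $u_J=\lambda-\one_J$, we have $Sf=u_Iwf+\F^{-1}(u_Jw\hat f)$ for Schwartz functions $f$. As $g_z$ is concentrated near $x$ and $\widehat{g_z}$ near $\xi$, we compare $Sg_z$ with $\sigma(z)g_z$, where
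$$\sigma(z)=u_I(x)x^2+u_J(\xi)\xi^2=\lambda\cdot
\begin{cases}
-a^2|z|^2,&x\in I,\ \xi\in J,\\
\xi^2-a^2x^2,&x\in I,\ \xi\notin J,\\
x^2-a^2\xi^2,&x\notin I,\ \xi\in J,\\
|z|^2,&x\notin I,\ \xi\notin J.
\end{cases}$$
Note that $\sigma\neq0$ almost everywhere and that
\begin{align}\label{far}
\sigma(z)\geq\lambda|z|^2-R^2-T^2\geq\lambda(|z|^2-L^2).
\end{align}
Thus the set $\Omega=\{z:\sigma(z)<0\}$ lies in the disc $|z|\leq L$. Apart from the origin, it is the disjoint union of the three sets
$$I\times J,\qquad\{|x|\leq R,\ T<|\xi|<a|x|\},\qquad\{|\xi|\leq T,\ R<|x|<a|\xi|\}.$$
The second consists of four right triangles with legs $(aR-T)_+$ and $(aR-T)_+/a$, and the same holds for the third with $R$ and $T$ interchanged. The area of $\Omega$ is therefore
\begin{align}\label{area}
|\Omega|=4RT+\frac2a(aR-T)_+^2+\frac2a(aT-R)_+^2 .
\end{align}
The difference between $\rho$ and $\one_\Omega$ is controlled by $\delta(z)=\|Sg_z-\sigma(z)g_z\|$, through Chebyshev's inequality for the spectral measure of $g_z$.

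\begin{lemma}\label{cheb}
If $\sigma(z)\neq0$, then
$$|\rho(z)-\one_\Omega(z)|\leq\min\left(1,\frac{\delta(z)^2}{\sigma(z)^2}\right).$$
\end{lemma}
\begin{proof}
The bound by $1$ is clear. Expand $g_z$ in eigenfunctions of $S$. If $\sigma(z)>0$, every negative eigenvalue is at distance at least $|\sigma(z)|$ from $\sigma(z)$, and so $\delta(z)^2\geq\sigma(z)^2\|Pg_z\|^2=\sigma(z)^2\rho(z)$. If $\sigma(z)<0$, the same is true of every nonnegative eigenvalue, and so $\delta(z)^2\geq\sigma(z)^2(1-\rho(z))$.
\end{proof}

It remains to estimate $\delta$ and to integrate.

\begin{lemma}\label{quasi}
For every $z=(x,\xi)$,
$$\delta(z)\lesssim(1+|z|)+x^2e^{-\pi(|x|-R)^2}+\xi^2e^{-\pi(|\xi|-T)^2}.$$
\end{lemma}
\begin{proof}
By the triangle inequality and Plancherel's theorem,
$$\delta(z)\leq\big\|\big(u_Iw-u_I(x)x^2\big)g_z\big\|+\big\|\big(u_Jw-u_J(\xi)\xi^2\big)\widehat{g_z}\big\|.$$
The first term on the right is the norm in $L^2(g(s)^2ds)$ of
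$$u_I(x+s)w(x+s)-u_I(x)x^2=u_I(x+s)(1+2xs+s^2)+x^2\big(\one_I(x)-\one_I(x+s)\big).$$
Since $|u_I|\leq1$, the first summand has norm $O(1+|x|)$. The second is at most $x^2$ in modulus and vanishes for $|s|<r$, where $r=\big||x|-R\big|$. Its norm is at most $x^2e^{-\pi r^2}$, because
$$\int_{|s|\geq r}g(s)^2ds=2\int_0^\infty g(s+r)^2ds\leq e^{-2\pi r^2}.$$
The term with $\widehat{g_z}$ is the same expression with $\xi$ and $J$ in place of $x$ and $I$.
\end{proof}

\begin{lemma}\label{integral}
We have
$$\int_{|z|\leq2L^2}|\rho(z)-\one_\Omega(z)|\,dz\lesssim L.$$
\end{lemma}
\begin{proof}
Let $d(z)$ be the distance from $z$ to the union of the lines $\xi=\pm ax$ and $x=\pm a\xi$. We have $d(z)\leq|z|$ and $|\xi^2-a^2x^2|=(|\xi|+a|x|)\,\big||\xi|-a|x|\big|\gtrsim|z|\,d(z)$, and likewise for $x^2-a^2\xi^2$. Hence in all four cases of the formula for $\sigma$,
\begin{align}\label{near}
|\sigma(z)|\gtrsim|z|\,d(z).
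\end{align}
By Lemma~\ref{cheb}, it suffices to show that $\min(1,E^2/\sigma^2)$ has integral $O(L)$ over $|z|\leq2L^2$ when $E$ is any one of the three terms in Lemma~\ref{quasi}.

For $E=1+|z|$, we use \eqref{near} when $1\leq|z|\leq2L$ and \eqref{far} when $|z|\geq2L$. Up to a constant factor, the integral is at most
$$1+\int_{|z|\leq2L}\min\big(1,d(z)^{-2}\big)\,dz+\int_{2L\leq|z|\leq2L^2}\frac{dz}{|z|^2}\leq1+64L+2\pi\log L\lesssim L,$$
since each of the four lines contributes at most $4L\int_\R\min(1,t^{-2})\,dt=16L$ to the middle term.

For $E=x^2e^{-\pi(|x|-R)^2}$, we use $\min(1,t^2)\leq|t|^{2/3}$, then \eqref{near}, and then substitute $\xi=xs$. As $d(x,xs)=|x|\,d(1,s)$, the integral is at most a constant times
$$\int_{\R^2}e^{-2(|x|-R)^2}\left(\frac{x^2}{|z|\,d(z)}\right)^{2/3}dz=\int_\R|x|e^{-2(|x|-R)^2}dx\int_\R\frac{ds}{(1+s^2)^{1/3}\,d(1,s)^{2/3}}.$$
The first factor is $O(1+R)$. The second depends only on $a$. It is finite because $d(1,s)$ is comparable to the distance from $s$ to $\{\pm a,\pm1/a\}$, so that the integrand has singularities of order $2/3$ and decays like $|s|^{-4/3}$. The third term is treated in the same way, with the variables interchanged.
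\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
Since $\Omega$ lies in the disc $|z|\leq L$, Lemmas~\ref{mass} and~\ref{integral} give
$$\big|N-|\Omega|\big|\leq\int_{|z|\leq2L^2}|\rho-\one_\Omega|\,dz+\int_{|z|>2L^2}\rho\,dz\leq O(L)+\frac{N}{4L^2}.$$
As $|\Omega|\leq\pi L^2$ and $L>1$, this implies $N\lesssim L^2$, so the last term is $O(1)$. Therefore $N=|\Omega|+O(L)$, which by \eqref{area} is the assertion.
\end{proof}

\section{Eigenvalue count for one-sided concentration}\label{oneside}
For $T=0$, the operator $T_{I,J}$ is the one-sided operator $T_I$ of \cite{Zelent}. By Theorem~\ref{weyl}, it has
$$2\sqrt{1/\lambda-1}\,R^2+O(1+R)$$
eigenvalues above $\lambda$. Its eigenvalues are thus spread over all of $(0,1)$. This contradicts \cite[Thm.~3]{Zelent}, which says that they cluster at $\frac12$ and from which \eqref{Zup} was derived. We therefore include a direct check, independent of Section~\ref{twoside}.

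\begin{lemma}\label{counter}
If $R$ is a positive integer and $T\geq0$, then $N(1/50)\geq14R(R-1)$. Since $14>4\pi$, the bound \eqref{Zup} fails for $\epsilon=1/50$ and $T=R$.
\end{lemma}
\begin{proof}
Let $V$ consist of the functions that vanish outside $I$ and that, on each interval $Q=\pm[k,k+1]$ with $k=0,\dots,R-1$, are linear combinations of $\sin(\pi mx)$, $1\leq m\leq14k$. These functions are continuous, piecewise smooth and compactly supported, so $V\subset\HH$, and $\dim V=14R(R-1)$. On each $Q$ the sines are orthogonal, and so are their derivatives. For $f\in V$ this gives
$$\frac1{4\pi^2}\int_Q|f'|^2dx\leq49k^2\int_Q|f|^2dx\leq49\int_Qx^2|f|^2dx.$$
Summing over $Q$, we get $\int_\R|\hat f|^2w\,d\xi\leq\int_I|f|^2(1+49x^2)\,dx$. Hence, for $f\neq0$,
$$\|f\|_\HH^2<50\int_I|f|^2w\,dx\leq50\ip{T_{I,J}f}{f}_\HH,$$
and the min-max theorem gives $N(1/50)\geq\dim V$.
\end{proof}

\noindent\textbf{Remark.} The discrepancy comes from a symmetry factor in \cite[\S5]{Zelent}. The trace of $T_I^3$ is written there as a triple integral concentrated near the diagonal, which is reduced to the region $0<x_1<x_2<x_3$ with a factor $2^3$. The symmetries of the integrand are the six permutations of the variables and the simultaneous change of all signs, so the factor should be $12$. The leading term of the trace then becomes $\frac{3\pi}8R^2$ instead of $\frac\pi4R^2$. Consequently the sum $\sum_n\lambda_n(\lambda_n-\frac12)^2$ over the eigenvalues of $T_I$ has leading term $\frac\pi8R^2$, whereas the argument in \cite{Zelent} needs it to be $o(R^2)$.

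\section{Proof of Theorem \ref{main}}\label{final}
\begin{proof}[Proof of Theorem~\ref{main}]
The formula in Theorem~\ref{weyl} is symmetric in $R$ and $T$, so we may assume that $1\leq T\leq R$.

For the first part, take $\lambda=1-\epsilon$ and put $v=(aR-T)_+$. Then $1+R+T\leq3R\leq3(v+T)/a$. By Theorem~\ref{weyl}, there is a constant $C$ depending only on $\epsilon$ such that
$$N(1-\epsilon)\geq4RT+\frac2av^2-C(v+T)\geq4RT-CT-\frac{aC^2}8=4RT-O(T).$$

For the second part, take $\lambda=\min(\epsilon,\epsilon_0)$, so that $a=c_\epsilon/2\geq\pi$. Now $aR\geq T$, and Theorem~\ref{weyl} reads
\begin{align}\label{last}
N(\lambda)=2aR^2+\frac2a\big(T^2+(aT-R)_+^2\big)+O(R).
\end{align}
Since $T^2+(aT-R)_+^2\leq T^2+(a-1)^2T^2\leq a^2T^2$, we obtain
$$N(\epsilon)\leq N(\lambda)\leq c_\epsilon(R^2+T^2)+O(R).$$

Finally, $\sqrt{1/\epsilon-1}>\pi$ exactly when $\epsilon<\epsilon_0$. In that case $\lambda=\epsilon$, and \eqref{last} with $T=\sqrt R\to\infty$ gives $N(\epsilon)/(R^2+T^2)\to c_\epsilon$. Hence no smaller constant is possible.
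\end{proof}

\end{document}
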